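\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}

\newcommand{\va}{\pmb{a}}
\newcommand{\y}{\pmb{y}}
\newcommand{\vo}{\pmb{\omega}}
\newcommand{\M}{\pmb{M}}
\newcommand{\B}{\pmb{B}}
\newcommand{\bH}{\pmb{H}}
\newcommand{\bP}{\pmb{P}}
\newcommand{\bR}{\pmb{R}}
\newcommand{\I}{\pmb{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A Short Proof of Low-Rank Matrix Recovery\\ from Heavy-Tailed Quadratic Samples}
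\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Huang and Li proved that two standard convex programs recover an approximately rank-$r$ Hermitian $n\times n$ matrix from $\mathcal{O}(rn)$ noisy quadratic samples when the sampling vectors have independent entries with $4+\delta$ moments. Their proof depends on deep results about heavy-tailed sample covariance matrices.

We give an elementary proof that quotes nothing beyond symmetrization and contraction. The covariance theory is replaced by a one-page argument with a log-determinant potential, which needs only the variance of quadratic forms, and one deterministic lemma treats both programs. The stated dependence on all moment parameters is retained. In addition, the constants no longer depend on $\delta$, the semidefinite program fails with exponentially small probability, and four moments suffice for identically distributed entries.
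\end{abstract}

\section{Introduction}

Quantum tomography~\cite{gross} and phase retrieval~\cite{csv} both lead to the task of finding a low-rank matrix from a few values of its quadratic form. The unknown $\M_0$ lies in the space $\mH_n$ of complex Hermitian $n\times n$ matrices, and the data are
\begin{equation}\label{eq:model}
\y=\mA(\M_0)+\vo,\qquad \mA(\M)=\{\va_k^*\M\va_k\}_{k=1}^m,
\end{equation}
with known sampling vectors $\va_k\in\C^n$ and noise $\vo\in\R^m$. Given a bound $\nm{\vo}_{\ell_q}\le\eta$, one estimates $\M_0$ by solving
\begin{equation}\label{nuclear}
\min_{\M\in\mH_n}\nm{\M}_*\quad\text{subject to}\quad\nm{\mA(\M)-\y}_{\ell_q}\le\eta.
\end{equation}
If $\M_0\succeq\pmb{0}$, no such bound is needed, and one solves instead
\begin{equation}\label{PSD}
\min_{\M\in\mH_n}\nm{\mA(\M)-\y}_{\ell_q}\quad\text{subject to}\quad\M\succeq\pmb{0}.
\end{equation}

For Gaussian and sub-Gaussian sampling vectors, programs of this kind are well understood~\cite{csv,ccg,cz,krt,kkrt,ks}. Huang and Li~\cite{hl} showed that $m=\mathcal{O}(rn)$ samples still suffice when the entries are independent and have only $4+\delta$ moments. Theirs is the only proof we know of. Its central estimate is
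\begin{equation}\label{eq:central}
\E\Big\lVert\sum_{k=1}^m\varepsilon_k\va_k\va_k^*\Big\rVert_{op}=\mathcal{O}(\sqrt{mn}),
\end{equation}
where the $\varepsilon_k$ are random signs. They deduce it from Tikhomirov's covariance theorem~\cite{tik,jmsw}, transferred to $\C^n$ and combined with a matrix Rosenthal inequality~\cite{jmsw}. The rest of their argument uses decoupling, the Rosenthal and Khintchine--Kahane inequalities, the small ball method~\cite{km}, and two recovery theorems based on the rank null space property~\cite{kkrt}. This suggests a question:
\begin{itemize}
\item[] \textbf{\textit{Do the heavy-tailed recovery guarantees admit a direct and elementary proof, with no loss in their conclusions?}}
\end{itemize}

We give such a proof. It uses none of the results just listed, and it has three ingredients.

The first is a proof of~\eqref{eq:central} from Chebyshev's inequality and the formula for the determinant of a rank-one update. It is a version of the barrier method of Batson, Spielman and Srivastava~\cite{bss}. The idea of moving the barrier by a random amount to make room for each sample is due to Srivastava and Vershynin~\cite{sv}. Their covariance bound has the rate $(n/m)^c$ with $c<1/2$, whereas~\eqref{eq:central} requires $c=1/2$; Chafa\"{\i} and Tikhomirov~\cite{ct} refined their method to obtain sharp asymptotic results. Those works track the trace of the resolvent. We use the classical logarithmic barrier, which also appears in recent work on matrix discrepancy~\cite{as}. A signed rank-one update changes it by scalar terms $-\log(1\pm\varepsilon z)$, whose linear parts vanish on averaging over the sign.

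The second ingredient is a lower bound for $\E|\va^*\M\va|$. We pair the quadratic form with a test variable that has a finite fourth moment, so that no moment of the form beyond the second has to be estimated.

The third is to measure matrices by the $L_2$ norm of $\va^*\M\va$. This norm controls the trace as well as the Frobenius norm, and therefore a single lower bound on $\nm{\mA(\M)}_{\ell_1}$ serves both programs. Lower bounds in $\ell_1$ go back to~\cite{csv,ccg,cz}, and Sun and Xu~\cite{sx} use a similar normalization for Gaussian samples.

Throughout, $\nm{\cdot}_*$, $\nm{\cdot}_F$ and $\nm{\cdot}_{op}$ are the nuclear, Frobenius and operator norms, and $\nm{X}_{L_p}=(\E|X|^p)^{1/p}$. The matrix $\M^r$ keeps the $r$ terms of largest modulus in a spectral decomposition of $\M$, and $\M^{r,c}=\M-\M^r$. The symbols $\varepsilon,\varepsilon_1,\varepsilon_2,\dots$ denote uniform random signs, independent of each other and of the sampling vectors.

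Section~\ref{sec:main} states the two theorems and Section~\ref{sec:proof} proves them, with two short martingale computations placed in the appendix. Section~\ref{sec:design} applies the same argument to projective designs.

\section{Main Results}\label{sec:main}

Let $\va\in\C^n$ have independent entries with $\E a_i=0$ and $\E|a_i|^2=1$, and write $\alpha_p=\max_i\E|a_i|^p$. As in~\cite{hl}, the hypothesis is that, for some $\delta>0$,
\begin{equation}\label{eq:condition}
\alpha_{4+\delta}<\infty,\qquad\beta:=\min_i\E|a_i|^4>1,\qquad\gamma:=\max_i|\E a_i^2|<1,
\end{equation}
and the bounds are expressed through
\begin{equation*}
\zeta=\min\{\beta-1,1-\gamma^2\},\qquad
f=\frac{\alpha_{4+\delta}^{\frac{32+12\delta}{(4+\delta)\delta}}}{\zeta^{3+8/\delta}},\qquad
g=\frac{\zeta^{1+4/\delta}}{\alpha_{4+\delta}^{4/\delta}},\qquad h=g\sqrt\zeta.
\end{equation*}
In both theorems, $C$ and $c$ are positive universal constants.

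\begin{theorem}\label{thm:1}
Let $\va_1,\dots,\va_m$ be independent copies of a vector $\va$ as above. Let $q\ge1$, $1\le r\le n$ and $m\ge C f rn$. With probability at least $1-e^{-cmg^2}$, for every $\M_0\in\mH_n$ and every noise vector with $\nm{\vo}_{\ell_q}\le\eta$, each minimizer $\M^\sharp$ of~\eqref{nuclear} satisfies
\begin{equation*}
\nm{\M_0-\M^\sharp}_F\le\frac{\nm{\M_0^{r,c}}_*}{\sqrt r}+\frac{C\eta}{h\,m^{1/q}}.
\end{equation*}
\end{theorem}

\begin{theorem}\label{thm:2}
Under the hypotheses of Theorem~\ref{thm:1}, with probability at least $1-e^{-cmg^2}$, for every $\M_0\succeq\pmb{0}$ and every $\vo\in\R^m$, each minimizer $\M^\sharp$ of~\eqref{PSD} satisfies
\begin{equation*}
\nm{\M_0-\M^\sharp}_F\le\frac{\nm{\M_0^{r,c}}_*}{\sqrt r}+\frac{C\nm{\vo}_{\ell_q}}{h\,m^{1/q}}.
\end{equation*}
\end{theorem}

\begin{remark}[Comparison with the Original Statements]
These theorems contain Theorems~1 and~2 of~\cite{hl}. There, the constants in the sample size and in the noise term depend on $\delta$, and the failure probability for~\eqref{PSD} has the further terms $e^{-2n}+\frac{1}{10}m^{-\delta/4}+C(\delta)/m$.
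\end{remark}

\begin{remark}[Four Moments]
The exponent $4+\delta$ is used only to compare $f$ and $g$ with $\alpha_4$ and the scalar quantity
\begin{equation}\label{eq:L}
L=\max\Big\{\frac{\alpha_4}{\zeta},\ \max_i\frac{\E X_i^2}{(\E|X_i|)^2}\Big\}\ge1,\qquad X_i=|a_i|^2-1.
\end{equation}
If one assumes only $\alpha_4<\infty$ and $\zeta>0$, then Propositions~\ref{prop:quad} and~\ref{prop:recovery} below give both theorems with $f=\alpha_4L^2/\zeta$, $g=1/L$ and $h=\sqrt\zeta/L$. For entries with a common law, $L$ is finite and does not depend on $n$. In that case $\mathcal{O}(rn)$ samples suffice with four moments.
\end{remark}

\section{Proof of Main Results}\label{sec:proof}

\subsection{Preliminaries}

Put $\sigma(\M)=\nm{\va^*\M\va}_{L_2}$. The argument needs only the following properties of $\va$: for some $K\ge1$ and $\zeta,\kappa\in(0,1]$, and for all $\M\in\mH_n$,
\begin{align}
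\E\,\va^*\M\va&=\Tr\M, & \Var(\va^*\M\va)&\le K\nm{\M}_F^2,\label{eq:upper}\\
\sigma(\M)&\ge\sqrt\zeta\,\nm{\M}_F, & \E|\va^*\M\va|&\ge\kappa\,\sigma(\M).\label{eq:lower}
\end{align}
We assume them in this subsection and verify them in Section~\ref{subsec:quad}. They imply that $\sigma$ is a norm on $\mH_n$ with $\sigma(\M)\ge|\Tr\M|$. Define
\begin{equation*}
\mT=\big\{\M\in\mH_n:\ \sigma(\M)=1,\ \nm{\M}_*\le6\sqrt{r/\zeta}\big\},\qquad
Z=\min_{\M\in\mT}\sum_{k=1}^m|\va_k^*\M\va_k|.
\end{equation*}
The set $\mT$ is compact, and it contains a multiple of every rank-one matrix in $\mH_n$.

\subsubsection{One Condition for Both Programs}

The error $\bH=\M^\sharp-\M_0$ of either program will be seen to satisfy
\begin{equation}\label{eq:cone}
\nm{\M_0+\bH}_*\le\nm{\M_0}_*+|\Tr\bH|.
\end{equation}
The next lemma thus reduces recovery to a lower bound on $Z$. It uses the splitting of $\bH$ from~\cite{rfp}.

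\begin{lemma}\label{lm:det}
If $Z>0$ and $\M_0,\bH\in\mH_n$ satisfy~\eqref{eq:cone}, then
\begin{equation*}
\nm{\bH}_F\le\max\Big\{\frac{\nm{\M_0^{r,c}}_*}{\sqrt r},\ \frac{\nm{\mA(\bH)}_{\ell_1}}{\sqrt\zeta\,Z}\Big\}.
\end{equation*}
\end{lemma}

\begin{proof}
Assume $\bH\ne\pmb{0}$. Let $\bP$ be the orthogonal projection onto the kernel of $\M_0^r$, and let $\bH'=\bP\bH\bP$. The matrix $\bH-\bH'$ has rank at most $2r$ and Frobenius norm at most $\nm{\bH}_F$, so $\nm{\bH-\bH'}_*\le\sqrt{2r}\nm{\bH}_F$. Since $\nm{\M_0^r+\bH'}_*=\nm{\M_0^r}_*+\nm{\bH'}_*$, the triangle inequality gives
\begin{equation*}
\nm{\M_0+\bH}_*\ge\nm{\M_0}_*+\nm{\bH}_*-2\nm{\M_0^{r,c}}_*-2\nm{\bH-\bH'}_*.
\end{equation*}
Together with~\eqref{eq:cone}, this yields
\begin{equation*}
\nm{\bH}_*\le|\Tr\bH|+2\sqrt{2r}\nm{\bH}_F+2\nm{\M_0^{r,c}}_*
\le4\sqrt{r/\zeta}\,\sigma(\bH)+2\nm{\M_0^{r,c}}_*.
\end{equation*}
If $\nm{\bH}_*>6\sqrt{r/\zeta}\,\sigma(\bH)$, it follows that $\sigma(\bH)\le\sqrt{\zeta/r}\,\nm{\M_0^{r,c}}_*$. Otherwise $\bH/\sigma(\bH)\in\mT$, and so $\sigma(\bH)\le\nm{\mA(\bH)}_{\ell_1}/Z$. In both cases we conclude with $\nm{\bH}_F\le\sigma(\bH)/\sqrt\zeta$.
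\end{proof}

\subsubsection{Mean and Lower Tail of the Minimum}

We quote two textbook inequalities. Let $Q_1,\dots,Q_m$ be independent, identically distributed, integrable real processes on a countable index set. Symmetrization~\cite[Lemma~2.3.1]{vw} and contraction~\cite[Theorem~4.12]{lt} state, respectively, that
\begin{equation*}
\E\sup_t\Big|\sum_k\big(|Q_k(t)|-\E|Q_k(t)|\big)\Big|
\le2\,\E\sup_t\Big|\sum_k\varepsilon_k|Q_k(t)|\Big|
\le4\,\E\sup_t\Big|\sum_k\varepsilon_kQ_k(t)\Big|.
\end{equation*}
Take $Q_k(\M)=\va_k^*\M\va_k$ on a countable dense subset of $\mT$. By~\eqref{eq:lower} and the duality of the nuclear and operator norms,
\begin{equation}\label{eq:EZ}
\E Z\ge\kappa m-24\sqrt{r/\zeta}\ \E\Big\lVert\sum_{k=1}^m\varepsilon_k\va_k\va_k^*\Big\rVert_{op}.
\end{equation}
The summands defining $Z$ are nonnegative and have second moment one. This alone gives a Gaussian lower tail, as shown in Appendix~\ref{ap:tail}.

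\begin{fact}\label{fact:tail}
For every $t>0$, we have $\PP(Z\le\E Z-t)\le e^{-t^2/(2m)}$.
\end{fact}

\subsection{Quadratic Form}\label{subsec:quad}

We use the following well-known inequality (see~\cite{rio} for a sharper form). Appendix~\ref{ap:four} proves it by expanding a fourth power.

\begin{fact}\label{fact:four}
Complex martingale differences $d_1,\dots,d_n$ in $L_4$ satisfy $\nm{\sum_id_i}_{L_4}^2\le4\sum_i\nm{d_i}_{L_4}^2$.
\end{fact}

\begin{proposition}\label{prop:quad}
Let $\va$ have independent mean-zero, variance-one entries with $\alpha_4<\infty$ and $\zeta=\min\{\beta-1,1-\gamma^2\}>0$. Then~\eqref{eq:upper} and~\eqref{eq:lower} hold with this $\zeta$, with $K=2\alpha_4$, and with $\kappa=1/(121L)$, where $L$ is given by~\eqref{eq:L}.
\end{proposition}

\begin{proof}
Fix $\M\ne\pmb{0}$, and write $Q=\va^*\M\va$ and $\sigma=\sigma(\M)$.

\textbf{Step 1. Second Moments.} This computation is the one in~\cite[Lemma~9]{ks}. We have $Q=\Tr\M+D+S$, where
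\begin{equation*}
D=\sum_i\M_{ii}X_i,\qquad S=\sum_{j<i}2\Re\big(\overline{a_i}\M_{ij}a_j\big).
\end{equation*}
The summands of $D$ and $S$ are all centered and pairwise orthogonal, by independence. Hence $\E Q=\Tr\M$ and
\begin{equation*}
\Var Q=\sum_i\M_{ii}^2\,\E X_i^2+2\sum_{j<i}\Big(|\M_{ij}|^2+\Re\big(\M_{ij}^2\,\overline{\E a_i^2}\,\E a_j^2\big)\Big).
\end{equation*}
Since $\beta-1\le\E X_i^2\le\alpha_4$ and $|\E a_i^2|\le\gamma$, we get $\zeta\nm{\M}_F^2\le\Var Q\le2\alpha_4\nm{\M}_F^2$. Only the bound on $\E|Q|$ remains.

\textbf{Step 2. A Test Variable.} Replace each $X_i$ by the bounded variable
\begin{equation*}
Y_i=\frac{\E X_i^2}{\E|X_i|}\big(\sgn X_i-\E\sgn X_i\big),
\end{equation*}
which satisfies $\E Y_i=0$, $\E X_iY_i=\E X_i^2$ and $Y_i^2\le4L\,\E X_i^2$. Set $\widetilde D=\sum_i\M_{ii}Y_i$ and $\widetilde Q=\Tr\M+\widetilde D+S$. As $Y_i$ depends only on $a_i$, the same orthogonality gives $\E Q\widetilde Q=\E Q^2=\sigma^2$. Apply Fact~\ref{fact:four} once to $\widetilde D$, and twice to $S=2\Re\sum_i\overline{a_i}\big(\sum_{j<i}\M_{ij}a_j\big)$:
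\begin{align*}
\nm{\widetilde D}_{L_4}^2&\le16L\sum_i\M_{ii}^2\,\E X_i^2\le16L\sigma^2,\\
\nm{S}_{L_4}^2&\le16\sqrt{\alpha_4}\sum_i\Big\lVert\sum_{j<i}\M_{ij}a_j\Big\rVert_{L_4}^2
\le32\alpha_4\nm{\M}_F^2\le32L\sigma^2.
\end{align*}
Thus $\nm{\widetilde Q}_{L_4}\le(1+4+\sqrt{32})\sqrt L\,\sigma\le11\sqrt L\,\sigma$. H\"older's inequality with exponents $2,4,4$ gives
\begin{equation}\label{eq:holder}
\sigma^2=\E Q\widetilde Q\le\nm{Q}_{L_1}^{1/2}\,\sigma^{1/2}\,\nm{\widetilde Q}_{L_4},
\end{equation}
and therefore $\sigma\le121L\,\E|Q|$.
\end{proof}

\subsection{Covariance Estimation}

We now prove~\eqref{eq:central}. The entries of $\va$ need not be independent here.

\begin{proposition}\label{prop:op}
Let $\va_1,\dots,\va_m$ be independent copies of a vector $\va$ satisfying~\eqref{eq:upper} with $K\ge1$. If $m\ge n$, then
\begin{equation*}
\E\Big\lVert\sum_{k=1}^m\varepsilon_k\va_k\va_k^*\Big\rVert_{op}\le22\sqrt{Kmn}.
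\end{equation*}
\end{proposition}

\begin{proof}
We define a potential that dominates the operator norm and show that each sample raises it only slightly on average.

\textbf{Step 1. The Potential.} Let $\theta=\frac1{12}\sqrt{n/(Km)}\le\frac1{12}$. For $\B\in\mH_n$ with eigenvalues $\lambda_j$, and for $v>\nm{\B}_{op}$, set
\begin{align*}
F(\B,v)&=\theta v-\sum_{j=1}^n\log(1-\lambda_j^2/v^2)\\
&=\theta v+2n\log v-\log\det(v\I-\B)-\log\det(v\I+\B).
\end{align*}
The first expression shows that $F(\B,v)-\theta v$ is nonnegative and nonincreasing in $v$. Define
\begin{equation*}
\Phi(\B)=\min\big\{F(\B,v):\ v>\nm{\B}_{op},\ v\ge n/\theta\big\}.
\end{equation*}
The minimum is attained, because $F$ tends to infinity at each open end of the range of $v$. Clearly $\Phi(\pmb{0})=n$ and $\Phi(\B)\ge\theta\nm{\B}_{op}$.

Fix $\B$ and a minimizer $u$. For $v\ge u$, let
\begin{equation*}
\bR_v=(v\I-\B)^{-1}+(v\I+\B)^{-1}.
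\end{equation*}
These matrices are positive definite and decrease to $\pmb{0}$ as $v\to\infty$. By minimality, $0\le\partial_vF(\B,u)=\theta+2n/u-\Tr\bR_u$. Hence
\begin{equation}\label{eq:trace}
\Tr\bR_v\le\Tr\bR_u\le3\theta\le\tfrac14\qquad(v\ge u).
\end{equation}

\textbf{Step 2. Moving the Barrier.} Let $w$ be the least $v\ge u$ with $\va^*\bR_v\va\le\frac12$. By~\eqref{eq:upper}, \eqref{eq:trace} and Chebyshev's inequality, for $v\ge u$,
\begin{equation*}
\PP(w>v)=\PP\big(\va^*\bR_v\va>\tfrac12\big)\le16K\nm{\bR_v}_F^2
\le32K\sum_j\Big(\frac1{(v-\lambda_j)^2}+\frac1{(v+\lambda_j)^2}\Big).
\end{equation*}
The last sum has integral exactly $\Tr\bR_u$ over $[u,\infty)$. Therefore
\begin{equation}\label{eq:shift}
\E(w-u)\le32K\Tr\bR_u\le96K\theta.
\end{equation}

\textbf{Step 3. Adding One Sample.} Put $z_\pm=\va^*(w\I\pm\B)^{-1}\va$. These numbers lie in $[0,\frac12]$ and, like $w$, do not depend on $\varepsilon$. Since $z_\pm<1$, we have $\va\va^*\prec w\I\pm\B$. Thus $w>\nm{\B+\varepsilon\va\va^*}_{op}$, and $w$ is admissible in the definition of $\Phi(\B+\varepsilon\va\va^*)$. The rank-one determinant formula gives
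\begin{equation*}
\Phi(\B+\varepsilon\va\va^*)\le F(\B+\varepsilon\va\va^*,w)=F(\B,w)-\log(1-\varepsilon z_-)-\log(1+\varepsilon z_+).
\end{equation*}
By the monotonicity in Step~1, $F(\B,w)\le\Phi(\B)+\theta(w-u)$. The average over $\varepsilon$ of the other two terms is
\begin{equation*}
-\tfrac12\log(1-z_-^2)-\tfrac12\log(1-z_+^2)\le z_-^2+z_+^2\le(\va^*\bR_w\va)^2\le(\va^*\bR_u\va)^2.
\end{equation*}
Moreover, $\E(\va^*\bR_u\va)^2\le(\Tr\bR_u)^2+K\nm{\bR_u}_F^2\le18K\theta^2$, because $\nm{\bR_u}_F\le\Tr\bR_u\le3\theta$. With~\eqref{eq:shift}, we obtain for every fixed $\B$
\begin{equation}\label{eq:drift}
\E\,\Phi(\B+\varepsilon\va\va^*)\le\Phi(\B)+114K\theta^2.
\end{equation}

\textbf{Step 4. Summation.} Apply~\eqref{eq:drift} to each sample in turn, conditionally on the preceding ones. This gives
\begin{equation*}
\E\Big\lVert\sum_{k=1}^m\varepsilon_k\va_k\va_k^*\Big\rVert_{op}\le\frac{n+114Km\theta^2}{\theta}=21.5\sqrt{Kmn}.\qedhere
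\end{equation*}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:1}}\label{subsec:proof1}

The preceding estimates combine into one statement, which covers both programs.

\begin{proposition}\label{prop:recovery}
Let $\va$ satisfy~\eqref{eq:upper} and~\eqref{eq:lower}, and let $m\ge1056^2Krn/(\zeta\kappa^2)$. With probability at least $1-e^{-m\kappa^2/32}$, all $\M_0,\bH\in\mH_n$ satisfying~\eqref{eq:cone} obey
\begin{equation}\label{eq:recovery}
\nm{\bH}_F\le\max\Big\{\frac{\nm{\M_0^{r,c}}_*}{\sqrt r},\ \frac{4\nm{\mA(\bH)}_{\ell_q}}{\kappa\sqrt\zeta\,m^{1/q}}\Big\}.
\end{equation}
\end{proposition}

\begin{proof}
By~\eqref{eq:EZ} and Proposition~\ref{prop:op}, $\E Z\ge\kappa m-528\sqrt{Krmn/\zeta}\ge\kappa m/2$. By Fact~\ref{fact:tail}, $Z\ge\kappa m/4$ with the stated probability. Now apply Lemma~\ref{lm:det} and $\nm{\mA(\bH)}_{\ell_1}\le m^{1-1/q}\nm{\mA(\bH)}_{\ell_q}$.
\end{proof}

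Next we express the parameters through $f$, $g$ and $h$. Let $p=2+\delta/2$ and $\mu=\alpha_{4+\delta}^{2/p}$, so that $\mu\ge\alpha_4\ge1\ge\zeta$. The definitions of $f$ and $g$ then read
\begin{equation*}
1/g=(\mu/\zeta)^{\frac p{p-2}},\qquad f=\mu/(\zeta g^2).
\end{equation*}
For $x\ge0$ we have $|x-1|^p\le x^p+1-x$: the left side is at most $1-x$ if $x\le1$, and at most $(x-1)x^{p-1}\le x^p-x$ if $x\ge1$. Taking $x=|a_i|^2$ and averaging gives $\nm{X_i}_{L_p}^2\le\mu$. Since $\E X_i^2\ge\zeta$, H\"older's inequality $\nm{X_i}_{L_2}^{2p-2}\le\nm{X_i}_{L_1}^{p-2}\nm{X_i}_{L_p}^p$ yields
\begin{equation*}
\frac{\E X_i^2}{(\E|X_i|)^2}\le\Big(\frac{\nm{X_i}_{L_p}^2}{\E X_i^2}\Big)^{\frac p{p-2}}\le\frac1g.
\end{equation*}
Also $\alpha_4/\zeta\le\mu/\zeta\le1/g$, and hence $L\le1/g$. By Proposition~\ref{prop:quad}, we may take $K=2\mu$ and $\kappa=g/121$. Then
\begin{equation*}
K/(\zeta\kappa^2)=2\cdot121^2f,\qquad\kappa\sqrt\zeta=h/121.
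\end{equation*}
So Proposition~\ref{prop:recovery} applies when $m\ge Cfrn$, and its event has probability at least $1-e^{-cmg^2}$, with $C$ and $c$ universal.

On this event, let $\M^\sharp$ minimize~\eqref{nuclear} and put $\bH=\M^\sharp-\M_0$. Since $\M_0$ is feasible, $\nm{\M^\sharp}_*\le\nm{\M_0}_*$ and $\nm{\mA(\bH)}_{\ell_q}\le2\eta$. Thus~\eqref{eq:cone} holds, and~\eqref{eq:recovery} gives the theorem.\qed

\subsection{Proof of Theorem~\ref{thm:2}}\label{subsec:proof2}

On the same event, let $\M^\sharp$ minimize~\eqref{PSD} and put $\bH=\M^\sharp-\M_0$. Both matrices are positive semidefinite, so $\nm{\M^\sharp}_*=\Tr\M^\sharp=\nm{\M_0}_*+\Tr\bH$, and~\eqref{eq:cone} holds. Since $\M_0$ is feasible, $\nm{\mA(\M^\sharp)-\y}_{\ell_q}\le\nm{\vo}_{\ell_q}$, and hence $\nm{\mA(\bH)}_{\ell_q}\le2\nm{\vo}_{\ell_q}$. Again~\eqref{eq:recovery} gives the theorem.\qed

\section{Complex Projective \texorpdfstring{$4$}{4}-Design}\label{sec:design}

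Proposition~\ref{prop:recovery} does not require independent entries, and it also yields~\cite[Theorem~4]{hl}. Let $\pmb{w}$ be drawn from a weighted complex projective $4$-design. This means that $\pmb{w}$ is a unit vector and that $\E(\pmb{w}\pmb{w}^*)^{\otimes4}$ is the same as for the uniform law on the sphere. For $\va=\sqrt n\,\pmb{w}$ and $1\le t\le4$, the standard formula for spherical moments (see, e.g.,~\cite{krt}) is
\begin{equation*}
\E(\va^*\M\va)^t=\frac{n^t}{n(n+1)\cdots(n+t-1)}\sum_{\pi}\ \prod_{\tau}\Tr\big(\M\cdots\M\big),
\end{equation*}
where $\pi$ runs over the permutations of $t$ letters, $\tau$ runs over the cycles of $\pi$, and the matrix product has $|\tau|$ factors.

The cases $t=1,2$ give $\E\,\va^*\M\va=\Tr\M$ and $\sigma(\M)^2=\frac n{n+1}\big((\Tr\M)^2+\nm{\M}_F^2\big)$. We may therefore take $K=1$ and $\zeta=\frac12$. A cycle of length $j$ contributes a factor of modulus at most $(\sqrt2\,\sigma(\M))^j$, so $\E(\va^*\M\va)^4\le96\,\sigma(\M)^4$. Then~\eqref{eq:holder} with $\widetilde Q=Q$ allows $\kappa=\frac1{10}$.

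Consequently, for $m\ge Crn$, the error bounds of Theorems~\ref{thm:1} and~\ref{thm:2} hold with $h=1$ and a universal $C$, with probability at least $1-e^{-m/3200}$. The normalization $\va=\sqrt[4]{n(n+1)}\,\pmb{w}$ of~\cite{hl} multiplies $\mA$ by a factor larger than one, which preserves~\eqref{eq:recovery}.

\appendix

\section{Proof of Fact~\ref{fact:tail}}\label{ap:tail}

The argument combines Yurinskii's martingale decomposition~\cite{yur} with Maurer's bound for nonnegative variables~\cite{maurer}. Let $Z_k$ be defined like $Z$, with the $k$th summand omitted. Fix all samples except $\va_k$, and let $\M\in\mT$ attain $Z_k$. Then $0\le Z-Z_k\le|\va_k^*\M\va_k|$, so the mean of $(Z-Z_k)^2$ over $\va_k$ is at most $1$.

Write $\E_k$ for the expectation given $\va_1,\dots,\va_k$, and let $U_k=\E_k(Z-Z_k)$. Then $U_k\ge0$, and $\E_{k-1}U_k^2\le1$ by Jensen's inequality. Since $\E_kZ_k=\E_{k-1}Z_k$,
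\begin{equation*}
\Delta_k:=\E_kZ-\E_{k-1}Z=U_k-\E_{k-1}U_k.
\end{equation*}
For $s>0$, the inequality $e^{-x}\le1-x+x^2/2$ on $[0,\infty)$ gives
\begin{equation*}
\E_{k-1}e^{-s\Delta_k}\le e^{s\E_{k-1}U_k}\big(1-s\,\E_{k-1}U_k+s^2/2\big)\le e^{s^2/2}.
\end{equation*}
Hence $\E e^{-s(Z-\E Z)}\le e^{ms^2/2}$. Markov's inequality with $s=t/m$ finishes the proof.\qed

\section{Proof of Fact~\ref{fact:four}}\label{ap:four}

For $x,d\in\C$, expanding $(|x|^2+2\Re(\overline xd)+|d|^2)^2$ and using $4|x||d|^3\le2|x|^2|d|^2+2|d|^4$ gives
\begin{equation*}
|x+d|^4\le|x|^4+4|x|^2\Re(\overline xd)+8|x|^2|d|^2+3|d|^4.
\end{equation*}
Take $x=d_1+\dots+d_{i-1}$ and $d=d_i$. The second term on the right has mean zero, so the Cauchy--Schwarz inequality gives $\nm{x+d}_{L_4}^4\le\big(\nm{x}_{L_4}^2+4\nm{d}_{L_4}^2\big)^2$. The claim follows by induction on $i$.\qed

\end{document}
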